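\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Well-posedness in the energy space for the generalized ZK equation\\
in three-dimensional cylinders with arbitrary cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the $k$-generalized Zakharov--Kuznetsov equation on $\R\times\Sigma$, where $\Sigma$ is any smooth compact surface, with or without boundary. We prove local well-posedness below the energy space for $k=2,3$ and at the scaling-critical regularity for every $k\ge4$. The defocusing cubic equation is then globally well-posed in $H^1$, and small $H^1$ data give global solutions up to the energy-critical power $k=4$. We also show that for $k=1$, in a circular cylinder, there is no $C^2$ flow on the energy space.
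\end{abstract}

\section{Introduction}
This paper deals with the generalized Zakharov--Kuznetsov (gZK) equation
\begin{equation}\label{gzk}
u_t+\partial_x\Delta u+\mu\,\partial_x(u^{k+1})=0,\qquad (x,y)\in\R\times\Sigma,
\end{equation}
where $u$ is real-valued, $k\ge1$ is an integer, $\mu=\pm1$ and $\Delta=\partial_x^2+\Delta_\Sigma$. The cross-section $\Sigma$ is a smooth compact connected Riemannian surface, for instance $\T^2$ or the closure of a smooth bounded planar domain. If $\partial\Sigma\ne\emptyset$, we impose either the Dirichlet or the Neumann condition. The case $k=1$ is the model of Zakharov and Kuznetsov \cite{ZK} for ion-acoustic waves along a magnetic field, which was justified by Lannes, Linares and Saut \cite{LLS}. The domain $\R\times\Sigma$ represents a plasma column parallel to the field.

The flow formally preserves the mass and the energy
\[
\cM(u)=\int u^2,\qquad \cE(u)=\int\Big(\frac12|\nabla u|^2-\frac{\mu}{k+2}u^{k+2}\Big).
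\]
We write $H^s$ for the domain of $(1-\Delta)^{s/2}$. Thus the energy space is $H^1$, which stands for $H^1_0$ in the Dirichlet case. The scaling exponent in three dimensions is $\frac32-\frac2k$, so the power $k=4$ is energy-critical.

On $\R^3$ the Cauchy problem is well understood. The case $k=1$ was treated by Linares and Saut \cite{LS}, Ribaud and Vento \cite{RV}, Molinet and Pilod \cite{MP}, and in the whole subcritical range by Herr and Kinoshita \cite{HK}. For $k=2$ we refer to Gr\"unrock \cite{G14} and Kinoshita \cite{K}. For $k\ge3$, Gr\"unrock \cite{G15} reached the critical regularity. On the two-dimensional cylinder $\R\times\T$, the study was started by Linares, Pastor and Saut \cite{LPS}. The energy space was reached by Molinet and Pilod \cite{MP} for $k=1$ and by Farah and Molinet \cite{FM} for $k\ge2$. Lower regularities and sharper Strichartz estimates can be found in \cite{CL,NK,BHWY}. All these works use the explicit Fourier analysis of a flat transverse variable. In three dimensions with a bounded cross-section, the results of Saut and Temam \cite{STe} and Faminskii \cite{F} concern $k=1$. In particular, \cite{F} constructs global weak solutions in a cylinder and proves their uniqueness in weighted spaces. For $k\ge2$, well-posedness in the energy space has, to our knowledge, remained open in every cylinder $\R\times\Sigma$, including $\R\times\T^2$.

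Our first result solves this problem for all cross-sections at once. Set
\[
s_2=\frac78,\qquad s_3=\frac{23}{24},\qquad s_k=\frac32-\frac2k\quad(k\ge4).
\]
The space $Y^s_T\subset C([0,T];H^s)$ is defined in Section \ref{sec2}.

\begin{theorem}\label{LWP}
Let $k\ge2$. Assume that $s_k<s<\frac32$, or that $k\ge4$ and $s=s_k$. For every $\varphi\in H^s$ there exist $T\in(0,1]$ and a unique solution $u\in Y^s_T$ of \eqref{gzk} with $u(0)=\varphi$. The data-to-solution map is real analytic from a neighborhood of $\varphi$ in $H^s$ into $Y^s_T$. If $s>s_k$, then $T$ can be chosen in terms of $\|\varphi\|_{H^s}$ only. In all cases one can take $T=1$ when $\|\varphi\|_{H^s}$ is small enough.
\end{theorem}

For $k\ge4$ the threshold is therefore the same as on $\R^3$, whatever the geometry of $\Sigma$. The main tool is a scale-invariant $L^6$ Strichartz estimate (Proposition \ref{L6}). This differs from the Schr\"odinger equation on a general compact manifold, where the estimates of Burq, G\'erard and Tzvetkov \cite{BGT04} lose derivatives with respect to scaling. Our proof needs no information on the geodesics of $\Sigma$. A wave with longitudinal frequency $\xi$ and transverse eigenvalue $\lambda^2$ travels along the axis at speed $3\xi^2+\lambda^2$. To concentrate in the cross-section, a solution must contain many transverse modes. These modes have different speeds, so they separate along the axis, and the two effects balance exactly.

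Theorem \ref{LWP} covers $H^1$ for $k=2,3,4$, and the conservation laws then give global solutions.

\begin{theorem}\label{GWP}
Let $\varphi\in H^1$. The solution of \eqref{gzk} with $u(0)=\varphi$ extends to $u\in C_b(\R;H^1)$ in each of the following cases.
\begin{itemize}
\item[(i)] $k=2$ and $\mu=-1$.
\item[(ii)] $k\in\{2,3,4\}$, $\mu=\pm1$ and $\|\varphi\|_{H^1}\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(\Sigma,k)>0$.
\end{itemize}
\end{theorem}

One might expect the quadratic equation to be the easiest case. In fact the restriction $k\ge2$ in Theorem \ref{LWP} cannot be removed at the level of the energy space.

\begin{theorem}\label{ILL}
Let $k=1$ and let $\Sigma$ be the unit disc with the Dirichlet condition. If $0\le s<\frac{13}{12}$ and $T>0$, then \eqref{gzk} has no data-to-solution map of class $C^2$ from a neighborhood of $0$ in $H^s$ into $C([0,T];H^s)$ that sends $0$ to $0$.
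\end{theorem}

\begin{remark}
Among the powers $1\le k\le4$, those for which \eqref{gzk} has a smooth local flow on the energy space of every cylinder are thus exactly $k=2,3,4$. We do not claim that $s_2$ and $s_3$ are optimal. We also leave open global existence for large data when $k=4$, and the existence of a merely continuous flow on $H^1$ when $k=1$.
\end{remark}

Section \ref{sec2} fixes the notation and the function spaces. In Section \ref{sec3} we prove the Strichartz and multilinear estimates and deduce Theorem \ref{LWP}. Theorems \ref{GWP} and \ref{ILL} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
Implicit constants may depend on $\Sigma$, $k$ and the exponents involved. An exponent $\alpha+$ stands for $\alpha+\epsilon$, where $\epsilon>0$ can be taken arbitrarily small.

Let $(e_j)$ be a real orthonormal basis of $L^2(\Sigma)$ with $-\Delta_\Sigma e_j=\lambda_j^2e_j$ and $\lambda_j\ge0$. We write $f=\sum_jf_j(x)e_j(y)$ and denote by $\widehat f(\xi,j)$ the Fourier transform of $f_j$. The linear group $U(t)=e^{-t\partial_x\Delta}$ multiplies $\widehat f(\xi,j)$ by $e^{it\omega_j(\xi)}$, where
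\[
\omega_j(\xi)=\xi^3+\xi\lambda_j^2.\qquad\text{We set}\qquad \nu=\nu(\xi,j)=\omega_j'(\xi)=3\xi^2+\lambda_j^2 .
\]
The letters $N,K,L$ denote dyadic numbers $\ge1$. Let $P_N$ be the orthogonal projection onto the frequencies $N^2\le1+\nu<4N^2$, and let $P_{\le R}=\sum_{N\le R}P_N$. Then $\|f\|^2_{H^s}\sim\sum_NN^{2s}\|P_Nf\|_2^2$. For a function of $(t,x,y)$ we put
\[
[u](t,x)=\|u(t,x,\cdot)\|_{L^2(\Sigma)},
\]
and $L^q_TL^r$ stands for $L^q([0,T];L^r(\R\times\Sigma))$.

We use two known facts about $\Sigma$. The first is the spectral cluster bound
\begin{equation}\label{cluster}
\sum_{\lambda\le\lambda_j\le\lambda+1}e_j(y)^2\lesssim1+\lambda,\qquad y\in\Sigma,\ \lambda\ge0.
\end{equation}
See H\"ormander \cite{H} for closed surfaces, and Smith and Sogge \cite{SS} for both boundary conditions. The second is local elliptic regularity. The interior and boundary $W^{2,p}$ estimates on balls of radius comparable to $1/N$ give, for smooth functions satisfying the boundary condition,
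\begin{align}
N^{-1}\|\nabla_yg\|_{L^p(\Sigma)}&\lesssim\|g\|_{L^p(\Sigma)}+N^{-2}\|\Delta_\Sigma g\|_{L^p(\Sigma)},\qquad2\le p\le\infty,\label{grad}\\
N^{-1/2}\|f\|_{L^\infty(\R\times\Sigma)}&\lesssim\|f\|_{L^6(\R\times\Sigma)}+N^{-2}\|\Delta f\|_{L^6(\R\times\Sigma)}.\label{bern}
\end{align}

We also use Whitney decompositions, as in \cite{TVV}. Let $I,I'\subset[0,\infty)$ be half-open dyadic intervals of the same length $\delta$. We call them \emph{close} if they are equal or adjacent, and \emph{separated} if they are not close but their parents are. Separated intervals are at distance at least $\delta$. In both cases $I\cup I'$ lies in an interval of length $4\delta$, and each $I$ has $O(1)$ partners $I'$. For any power of two $\delta_0$, the quadrant $[0,\infty)^2$ is the disjoint union of the products $I\times I'$ over the close pairs of length $\delta_0$ and the separated pairs of length $\delta\ge\delta_0$.

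\subsection{Function spaces}
Let $0<T\le1$. We denote by $V^2_T$ the space of right-continuous $u:[0,T]\to L^2$ for which
\[
\|u\|_{V^2_T}=\sup_t\|u(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_i\|U(-t_{i+1})u(t_{i+1})-U(-t_i)u(t_i)\|_2^2\Big)^{1/2}
\]
is finite. Bounded multipliers in $(\xi,j)$ act boundedly on $V^2_T$. In the spirit of \cite{HHK,HTT}, let $Y^s_T$ be the Banach space of real-valued $u\in C([0,T];H^s)$ with
\[
\|u\|_{Y^s_T}^2=\sum_NN^{2s}\|P_Nu\|_{V^2_T}^2<\infty .
\]
Clearly $\sup_t\|u(t)\|_{H^s}\lesssim\|u\|_{Y^s_T}$ and $\|U(t)\varphi\|_{Y^s_T}\lesssim\|\varphi\|_{H^s}$.

\smallskip\noindent\emph{Transference.} Let $2<q<\infty$. By the embedding $V^2\subset U^q$ (see \cite[Section 2]{HHK}), every $u\in V^2_T$ can be written on $[0,T)$ as $\sum_nc_na_n$ with $\sum|c_n|\lesssim\|u\|_{V^2_T}$. Here each atom $a_n$ has the form $\sum_l\mathbf 1_{J_l}(t)U(t)f_l$, with disjoint intervals $J_l$ and $\sum_l\|f_l\|_2^q\le1$. By projecting, we may assume that the atoms have the same frequency support as $u$. Summing $q$-th powers over the time intervals shows that a linear or bilinear estimate for free solutions, in a norm whose outer part is $L^q_t$, also holds for functions in $V^2_T$.

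\smallskip\noindent\emph{Duality.} If $F\in L^1_TL^2$ is real-valued, then
\begin{equation}\label{dual}
\Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_{V^2_T}\lesssim\sup_{\|v\|_{V^2_T}\le1}\Big|\int_0^T\!\!\int Fv\Big| .
\end{equation}
Indeed, given a partition $(t_i)$, it suffices to test against $v=\sum_i\mathbf 1_{[t_i,t_{i+1})}U(t)f_i$ with $\sum\|f_i\|_2^2=1$.

\section{Local well-posedness theory}\label{sec3}

\subsection{Strichartz and bilinear estimates}
We begin with two elementary lemmas. The first measures concentration in the cross-section, and the second measures separation along the axis.

\begin{lemma}\label{weyl}
Let $g$ be a linear combination of eigenfunctions $e_j$ such that $\lambda_j\lesssim N$ and the $\lambda_j^2$ lie in an interval of length $\delta$. Then $\|g\|_{L^\infty(\Sigma)}^2\lesssim(\delta+N)\|g\|^2_{L^2(\Sigma)}$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the smallest and the largest $\lambda_j$ that occur. By \eqref{cluster}, the sum of the corresponding $e_j(y)^2$ is $\lesssim(\beta-\alpha+1)(1+\beta)\lesssim\delta+N$. We conclude by the Cauchy--Schwarz inequality.
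\end{proof}

\begin{lemma}\label{oneD}
Let $u=U(t)f$ and $v=U(t)g$.
\begin{itemize}
\item[(a)] If the values of $\nu$ on the supports of $\widehat f$ and $\widehat g$ are at distance at least $\delta>0$, then
\[
\big\|[u][v]\big\|_{L^2(\R^2)}\lesssim\delta^{-1/2}\|f\|_2\|g\|_2 .
\]
\item[(b)] If $|\xi|\gtrsim M$ on the support of $\widehat f$, then $\|[u]\|_{L^6_{t,x}}\lesssim M^{-1/6}\|f\|_2$ and $\|[u]\|_{L^4_tL^\infty_x}\lesssim M^{-1/4}\|f\|_2$.
\item[(c)] If $|\xi|\lesssim M$ on the support of $\widehat f$, then $\|[u]\|_{L^\infty_tL^r_x}\lesssim M^{1/2-1/r}\|f\|_2$ for $2\le r\le\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $[u]^2[v]^2=\sum_{j,j'}|u_jv_{j'}|^2$. On the support of $\widehat f(\xi_1,j)\widehat g(\xi_2,j')$, the map
\[
(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\ \omega_j(\xi_1)+\omega_{j'}(\xi_2))
\]
has Jacobian at least $\delta$ in absolute value. It is at most two-to-one there, because for fixed $\xi_1+\xi_2$ its second component is a nonconstant polynomial in $\xi_1$ of degree at most two. Plancherel's theorem gives $\|u_jv_{j'}\|_{L^2}^2\lesssim\delta^{-1}\|f_j\|_2^2\|g_{j'}\|_2^2$, and (a) follows by summation.

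Up to the translation $x\mapsto x+\lambda_j^2t$, each $u_j$ solves the Airy equation. So (b) and (c) hold for each $u_j$, by the Strichartz estimates of Kenig, Ponce and Vega \cite{KPV} and by Bernstein's inequality. They pass to $[u]$ by Minkowski's inequality.
\end{proof}

\begin{proposition}[$L^6$ Strichartz estimate]\label{L6}
For every $f\in L^2(\R\times\Sigma)$,
\[
\|U(t)P_Nf\|_{L^6([0,1]\times\R\times\Sigma)}\lesssim N^{1/2}\|f\|_2 .
\]
\end{proposition}

\begin{proof}
Assume that $f=P_Nf$ has frequencies in $M\le|\xi|<2M$, where $M\in2^\Z$ and $M\lesssim N$. Let $u=U(t)f$. We prove that
\begin{equation}\label{L6M}
\|u\|_{L^6}\lesssim N^{1/3}M^{1/6}\|f\|_2,
\end{equation}
and the proposition follows by summing over $M$.

Let $\delta_0$ be the smallest power of two larger than $\max(N,24M^2)$. Denote by $f_I$ and $u_I$ the parts of $f$ and $u$ where $\lambda_j^2\in I$. We expand $u^2=\sum u_Iu_{I'}$ along the Whitney decomposition with smallest length $\delta_0$.

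Let $I,I'$ be separated, of length $\delta$. We may assume $\delta_0\le\delta\lesssim N^2$. Since $3\xi^2\le12M^2\le\delta/2$, the corresponding values of $\nu$ are at distance at least $\delta/2$. Since $\delta\ge N$, Lemmas \ref{weyl} and \ref{oneD} give
\[
\|u_Iu_{I'}\|_{L^2}\lesssim\delta^{1/2}\big\|[u_I][u_{I'}]\big\|_{L^2}\lesssim\|f_I\|_2\|f_{I'}\|_2,\qquad
\|u_Iu_{I'}\|_{L^\infty}\lesssim M\delta\,\|f_I\|_2\|f_{I'}\|_2 .
\]
Hence $\|u_Iu_{I'}\|_{L^3}\lesssim(M\delta)^{1/3}\|f_I\|_2\|f_{I'}\|_2$. We sum over the pairs by the Cauchy--Schwarz inequality, and then over $\delta$. The separated pairs contribute $O((MN^2)^{1/3}\|f\|_2^2)$ to $\|u^2\|_{L^3}$.

Now let $|I|=\delta_0$. Lemma \ref{weyl} and interpolation give $\|u_I\|_{L^6(\Sigma)}\lesssim\delta_0^{1/3}[u_I]$. By Lemma \ref{oneD} (b) and (c),
\[
\|u_I\|_{L^6}\lesssim\delta_0^{1/3}\min(M^{-1/6},M^{1/3})\|f_I\|_2 .
\]
If $\delta_0\sim N$, the constant is $\lesssim N^{1/3}M^{1/6}$. If $\delta_0\sim M^2$, it is $\lesssim M^{1/2}\lesssim N^{1/3}M^{1/6}$. So the close pairs also contribute $O((MN^2)^{1/3}\|f\|_2^2)$, which proves \eqref{L6M}.
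\end{proof}

Interpolation with the conservation of the $L^2$ norm yields
\begin{equation}\label{L4}
\|U(t)P_Nf\|_{L^4([0,1]\times\R\times\Sigma)}\lesssim N^{3/8}\|f\|_2 .
\end{equation}
When $k=2,3$ and all the frequencies are comparable, we need an improvement for large $\xi$. Following Bourgain \cite{B} and Saut and Tzvetkov \cite{STz}, we reduce to longitudinal frequencies of the same sign. The resonance function is then a nondegenerate quadratic polynomial in $\xi_1$, a fact used on $\R\times\T$ in \cite[Proposition 3.1]{FM}.

\begin{proposition}[Bilinear estimate]\label{bil}
Let $1\le M\lesssim N$. Assume that $\nu\lesssim N^2$ on the supports of $\widehat f$ and $\widehat g$, that $1+|\xi|\sim M$ on the first, and that $|\xi|\lesssim M$ on the second. Then
\[
\|U(t)f\;U(t)g\|_{L^2([0,1]\times\R\times\Sigma)}\lesssim M^{-1/2}N^{7/8}\|f\|_2\|g\|_2 .
\]
\end{proposition}

\begin{proof}
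For $M\lesssim1$ this follows from \eqref{L4}, so let $M$ be large. Put $u=U(t)f$ and $v=U(t)g$. Complex conjugation commutes with $U(t)$, reverses the sign of $\xi$, and does not change $|uv|$ when applied to either factor. After splitting $f$ and $g$, we may therefore assume $\xi\ge0$ on both supports. Fix a Schwartz function $\psi(t)$ with compactly supported Fourier transform and $|\psi|\ge1$ on $[0,1]$.

Let $\delta_0\sim M^{1/2}$ be a power of two. This time $f_I$ denotes the part of $f$ where $\nu\in I$, and similarly for $g,u,v$. We expand $uv=\sum u_Iv_{I'}$ along the Whitney decomposition. Fix one pair $I,I'$, of length $\delta$, and let $\nu_0\in I$. For integers $a,b\ge0$, let $u_{I,a}$ be the part of $u_I$ where $a\le\xi/\sqrt\delta<a+1$, and define $v_{I',b}$ likewise.

For fixed $y$, suppose that the Fourier transform in $(t,x)$ of $\psi u_{I,a}v_{I',b}$ does not vanish at $(\tau,\zeta)$. Then $\zeta=\xi_1+\xi_2\sim M$, with $\xi_1$ and $\xi_2$ in the $a$-th and $b$-th intervals. Since $\omega_j=\xi\nu-2\xi^3$, we also have
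\[
\tau=\nu_0\zeta-2(\xi_1^3+\xi_2^3)+O(M\delta)=\nu_0\zeta-\tfrac12\zeta^3-\tfrac32\zeta(\xi_1-\xi_2)^2+O(M\delta).
\]
Thus $(\tau,\zeta)$ confines $(\xi_1-\xi_2)^2$ to an interval of length $O(\delta)$, and $\xi_1-\xi_2$ to two intervals of length $O(\sqrt\delta)$. Only $O(1)$ pairs $(a,b)$ are possible, so
\begin{equation}\label{orth}
\|\psi u_Iv_{I'}\|_{L^2}^2\lesssim\sum_{a,b}\|\psi u_{I,a}v_{I',b}\|_{L^2}^2 .
\end{equation}

On the frequency support of $u_{I,a}$, the eigenvalue $\lambda_j^2=\nu-3\xi^2$ lies in an interval of length $O(\delta+M\sqrt\delta)$. By Lemma \ref{weyl},
\[
\|\psi u_{I,a}v_{I',b}\|_{L^2}^2\lesssim(\delta+M\sqrt\delta+N)\big\|\psi[u_{I,a}][v_{I',b}]\big\|_{L^2(\R^2)}^2 .
\]
The last squared norm is $\lesssim\delta^{-1}\|f_{I,a}\|_2^2\|g_{I',b}\|_2^2$. For a separated pair this is Lemma \ref{oneD} (a). For a close pair we have $\delta\sim M^{1/2}$, and we place $\psi$ in $L^4_t$, $[u_{I,a}]$ in $L^4_tL^\infty_x$ and $[v_{I',b}]$ in $L^\infty_tL^2_x$. Together with \eqref{orth}, this gives
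\[
\|\psi u_Iv_{I'}\|_{L^2}\lesssim\big(1+M^{1/2}\delta^{-1/4}+N^{1/2}\delta^{-1/2}\big)\|f_I\|_2\|g_{I'}\|_2 .
\]
Summing over the pairs and over $\delta_0\le\delta\lesssim N^2$, we obtain the constant
\[
\log(2N)+M^{3/8}+N^{1/2}M^{-1/4}\lesssim M^{-1/2}N^{7/8}.\qedhere
\]
\end{proof}

We now transfer these bounds to $V^2_T$. A product of low transverse frequencies may contain high ones, so we also need to control transverse derivatives. For $u=P_Nu$, set
\[
u^\sharp=|u|+N^{-1}|\nabla_yu|+N^{-2}|\Delta_\Sigma u| .
\]

\begin{lemma}\label{tools}
Let $u=P_Nu$ and $v=P_Kv$ have norm at most one in $V^2_T$. Then
\begin{gather}
\|u^\sharp\|_{L^\infty_TL^2}\lesssim1,\qquad\|u^\sharp\|_{L^\infty_TL^\infty}\lesssim N^{3/2},\label{t1}\\
\|u^\sharp\|_{L^4_TL^4}\lesssim N^{3/8},\qquad\|u^\sharp\|_{L^6_TL^r}\lesssim N^{1-3/r}\quad(6\le r\le\infty),\label{t2}\\
\|u^\sharp v^\sharp\|_{L^q_TL^2}\lesssim N^{-2/q}K^{3/2-1/q}\qquad(N\ge4K,\ 2<q<\infty).\label{t3}
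\end{gather}
If $K\sim N$, $u$ has frequencies $1+|\xi|\sim M$ and $v$ has frequencies $|\xi|\lesssim M$, then
\begin{equation}\label{t4}
\|uv\|_{L^2_TL^2}\lesssim M^{-1/2}N^{\frac78+}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $N^{-2}\Delta_\Sigma P_N$ and $N^{-2}\Delta P_N$ are bounded multipliers. By \eqref{grad} and Lemma \ref{weyl},
\begin{equation}\label{slice}
\|u^\sharp\|_{L^2(\Sigma)}\lesssim[u],\qquad\|u^\sharp\|_{L^\infty(\Sigma)}\lesssim N[u].
\end{equation}
Bernstein's inequality in $x$ then gives \eqref{t1}. Proposition \ref{L6}, transference and \eqref{grad} give the $L^6_TL^6$ bound. Using \eqref{bern} as well, we get the $L^6_TL^\infty$ bound. The rest of \eqref{t2} follows by interpolation.

For free solutions with $N\ge4K$, Lemma \ref{oneD} bounds $[u][v]$ by $N^{-1}$ in $L^2_tL^2_x$ and by $K^{1/2}$ in $L^\infty_tL^2_x$. Hence it is bounded by $N^{-2/q}K^{1/2-1/q}$ in $L^q_tL^2_x$. Transference and \eqref{slice} give \eqref{t3}.

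Finally, we interpolate Proposition \ref{bil} with the bound $N^{3/2}\lesssim M^{-1/2}N^2$ in $L^\infty_tL^2$. For $q>2$ close to $2$, this gives the constant $M^{-1/2}N^{\frac78+}$ in $L^q_TL^2$. Transference and H\"older's inequality in time give \eqref{t4}.
\end{proof}

\subsection{Multilinear estimate for gZK in $\R\times\Sigma$}
Define
\[
\cD(u_1,\dots,u_{k+1})(t)=\int_0^tU(t-t')\,\partial_x(u_1\cdots u_{k+1})(t')\,dt' .
\]
In the range of Theorem \ref{LWP} we have $H^s\subset L^{k+1}$, and $P_N\partial_x$ maps $L^1$ to $L^2$. So each $P_N\cD$ is well defined and continuous on $C([0,T];H^s)^{k+1}$, with values in $C([0,T];L^2)\cap V^2_T$. By a solution of \eqref{gzk} we mean a solution of $u=U(t)\varphi-\mu\cD(u,\dots,u)$.

\begin{proposition}\label{multi}
Let $k$ and $s$ be as in Theorem \ref{LWP}. There is $\theta>0$ such that, for $0<T\le1$,
\[
\|\cD(u_1,\dots,u_{k+1})\|_{Y^s_T}\lesssim\kappa\prod_{i=1}^{k+1}\|u_i\|_{Y^s_T}
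\]
holds with $\kappa=1$ in general, with $\kappa=T^\theta$ if $s>s_k$, and with $\kappa=(TR^{2k})^\theta$ if $u_i=P_{\le R}u_i$ for some $i$.
\end{proposition}

\begin{proof}
If $k\ge4$, let $\sigma=s_k$. If $k=2,3$, fix $\sigma$ with $s_k<\sigma<\min(s,1)$. Put $m=k+2$. Given $N_0,\dots,N_{k+1}$, let $L_1\ge\dots\ge L_m$ be the same numbers in decreasing order. Set $\Gamma=(L_2/L_1)^2$ if $N_0=L_1$, and $\Gamma=1$ otherwise. We claim that there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{dyadic}
J:=\Big|\int_0^T\!\!\int u_1\cdots u_{k+1}\,\partial_xu_0\Big|\lesssim\Gamma\,\min\Big\{\Big(\frac{L_m}{L_2}\Big)^{\epsilon},\,TL_2^{2k}\Big\}(L_3\cdots L_m)^\sigma
\end{equation}
whenever $u_i=P_{N_i}u_i$ and $\|u_i\|_{V^2_T}\le1$ for $0\le i\le k+1$.

\medskip\noindent\textbf{1. The derivative and the factor $\Gamma$.}
The longitudinal frequencies in $J$ add up to zero. We may therefore assume that $|\xi|\lesssim L_2$ on the frequency support of $u_0$. Then $\partial_xu_0=L_2\tilde u_0$ with $\|\tilde u_0\|_{V^2_T}\lesssim1$.

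Suppose that $N_0\ge CL_2$ with $C$ large. Then $\lambda_j\sim N_0$ on the support of $\tilde u_0$, so $\tilde u_0=N_0^{-2}\Delta_\Sigma w$ with $w=P_{N_0}w$ and $\|w\|_{V^2_T}\lesssim1$. For fixed $(t,x)$, the product $F=u_1\cdots u_{k+1}$ is smooth on $\Sigma$ and satisfies the same boundary condition as its factors. Green's formula moves $\Delta_\Sigma$ onto $F$, and $|\Delta_\Sigma F|\lesssim L_2^2\,u_1^\sharp\cdots u_{k+1}^\sharp$. If instead $N_0<CL_2$, then $\Gamma\sim1$. In all cases,
\begin{equation}\label{red}
J\lesssim\Gamma\,J',\qquad J'=L_2\int_0^T\!\!\int v_1^\sharp\cdots v_m^\sharp,
\end{equation}
where $v_i=P_{L_i}v_i$ and $\|v_i\|_{V^2_T}\lesssim1$. By \eqref{t1}, $J'\lesssim TL_2(L_3\cdots L_m)^{3/2}\le TL_2^{2k}$. This is the second bound in \eqref{dyadic}, and it remains to prove the first.

\medskip\noindent\textbf{2. The case $k\ge4$.}
We place $v_i^\sharp$ in $L^\infty_TL^\infty$ for $i\ge7$, and we show that
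\begin{equation}\label{six}
L_2\int_0^T\!\!\int v_1^\sharp\cdots v_6^\sharp\lesssim\Big(\frac{L_6}{L_2}\Big)^{1/6}L_3L_4L_5L_6 .
\end{equation}

\noindent\textbf{2.1.} $L_5\le L_2/4$. We apply \eqref{t3} with $q=3$ to $v_1^\sharp v_6^\sharp$ and $v_2^\sharp v_5^\sharp$, and we place $v_3^\sharp$ and $v_4^\sharp$ in $L^6_TL^\infty$. The left side of \eqref{six} is $\lesssim L_2^{-1/3}(L_5L_6)^{7/6}L_3L_4$, which suffices.

\noindent\textbf{2.2.} $L_5>L_2/4$ and $L_6\le L_1/4$. We apply \eqref{t3} with $q=3$ to $v_1^\sharp v_6^\sharp$, and we place the other four factors in $L^6_TL^8$. The resulting bound is
\[
L_2\cdot L_2^{-2/3}L_6^{7/6}\cdot L_2^{5/2}=(L_6/L_2)^{1/6}L_2^3L_6 .
\]

\noindent\textbf{2.3.} $L_6>L_1/4$. We place all six factors in $L^6_TL^6$ and obtain $L_2^4$.

This proves \eqref{six}. There are $k-4$ indices $i\ge7$, and we have $\frac32-\sigma=\frac2k$ and $4(\sigma-1)=\frac2k(k-4)$. Therefore
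\[
L_3L_4L_5L_6\prod_{i\ge7}L_i^{3/2}\le(L_3\cdots L_m)^\sigma\prod_{i\ge7}\Big(\frac{L_i}{L_6}\Big)^{2/k},
\]
and \eqref{dyadic} holds with $\epsilon=\min(\frac16,\frac2k)$.

\medskip\noindent\textbf{3. The cases $k=2,3$.}
Let $\gamma=k(1-s_k)$, so that $\gamma=\frac14$ for $k=2$ and $\gamma=\frac18$ for $k=3$. It is enough to prove that
\begin{equation}\label{sub}
J\lesssim\Gamma L_2^{-\gamma+}L_3\cdots L_m,
\end{equation}
because $(L_3\cdots L_m)^{1-\sigma}\le L_2^{k(1-\sigma)}$ and $k(1-\sigma)<\gamma$. Taking $q$ close to $2$ in \eqref{t3}, we have $\|u^\sharp v^\sharp\|_{L^2_TL^2}\lesssim N^{-1+}K$ for $N\ge4K$.

\noindent\textbf{3.1.} $L_{m-1}\le L_2/4$. We apply this bound to $v_1^\sharp v_m^\sharp$ and $v_2^\sharp v_{m-1}^\sharp$. For $k=2$ we get $J'\lesssim L_2^{-1+}L_3L_4$. For $k=3$ we also place $v_3^\sharp$ in $L^\infty_TL^\infty$, and we get $J'\lesssim L_2^{-\frac12+}L_3L_4L_5$.

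\noindent\textbf{3.2.} $L_{m-1}>L_2/4$ and $L_m\le L_1/4$. We apply the same bound to $v_1^\sharp v_m^\sharp$. The other factors go in $L^4_TL^4$ if $k=2$, and in $L^6_TL^6$ if $k=3$. This gives, respectively,
\[
J'\lesssim L_2^{\frac34+}L_4\sim L_2^{-\frac14+}L_3L_4,\qquad J'\lesssim L_2^{\frac32+}L_5\sim L_2^{-\frac12+}L_3L_4L_5 .
\]

\noindent\textbf{3.3.} $L_m>L_1/4$. Here $\Gamma\sim1$ and we return to $J$. We split each $u_i$ into pieces with $M_i\le1+|\xi|<2M_i$, which produces $O(L_2^{0+})$ terms. In a nonzero term the two largest $M_i$ are comparable, say to $M$, and the derivative costs $O(M)$. If $k=2$, we pair each of these two factors with one of the remaining two. Then \eqref{t4} gives the bound $L_2^{\frac74+}$. If $k=3$, we use \eqref{t4} for one such pair and place the other three factors in $L^6_TL^6$. This gives $M^{1/2}L_2^{\frac78+}L_2^{3/2}\lesssim L_2^{\frac{23}8+}$. Both bounds agree with \eqref{sub}, and \eqref{dyadic} is proved.

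\medskip\noindent\textbf{4. Summation.}
For all small $\theta\ge0$, the minimum in \eqref{dyadic} is at most $(TL_m^{2k})^\theta(L_m/L_2)^{\epsilon/2}$. Moreover,
\[
\Gamma N_0^{2s}(L_1L_2)^{-s}\le(L_2/L_1)^{\min(s,2-s)}\le(L_2/L_1)^{1/2}.
\]
For general $u_i\in Y^s_T$, put $c_i(N)=N^s\|P_Nu_i\|_{V^2_T}$. By \eqref{dual} and \eqref{dyadic},
\[
\|\cD(u_1,\dots,u_{k+1})\|_{Y^s_T}\lesssim\sup_{\|c_0\|_{\ell^2}\le1}\sum_{N_0,\dots,N_{k+1}}(TL_m^{2k})^\theta L_m^{\sigma-s}\Big(\frac{L_m}{L_1}\Big)^{\epsilon/2}\prod_{i=0}^{k+1}|c_i(N_i)| .
\]
We have $(TL_m^{2k})^\theta L_m^{\sigma-s}\le\kappa$ in each of the three situations. In the first we take $\theta=0$, in the second we take $2k\theta\le s-\sigma$, and in the third we use $L_m\le R$. For fixed $L_1$ and $L_m$ there are $O((1+\log(L_1/L_m))^k)$ choices of the other frequencies, and we bound the corresponding $c_i$ in $\ell^\infty$. Schur's test in $(L_1,L_m)$ completes the proof.
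\end{proof}

\subsection{Proof of the LWP}
Write $\cD(u)=\cD(u,\dots,u)$ and $\Phi_\varphi(u)=U(t)\varphi-\mu\cD(u)$. By Proposition \ref{multi}, $\Phi_\varphi$ is a contraction with constant $\frac12$ on a ball of radius $C\|\varphi\|_{H^s}$ in $Y^s_T$ in two cases: when $T=1$ and $\|\varphi\|_{H^s}$ is small, and when $s>s_k$ and $T^\theta\|\varphi\|_{H^s}^k$ is small.

For large data with $s=s_k$, fix a small $\eta>0$. Choose $R$ with $\|\varphi-P_{\le R}\varphi\|_{H^s}\le\eta$, and set $z=U(t)P_{\le R}\varphi$. We work in the ball of functions $u=z+v$ with $\|v\|_{Y^s_T}\le C\eta$. Expand $\cD(z+v)$ and $\cD(z+v)-\cD(z+v')$. The terms that contain $z$ carry a factor $(TR^{2k})^\theta$, and the others have degree $k+1$ in $(v,v')$. Hence
\begin{align*}
\|\cD(z+v)\|_{Y^s_T}&\lesssim\eta^{k+1}+C_{R,\varphi}T^\theta,\\
\|\cD(z+v)-\cD(z+v')\|_{Y^s_T}&\lesssim(\eta^k+C_{R,\varphi}T^\theta)\|v-v'\|_{Y^s_T}.
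\end{align*}
We choose first $\eta$ and then $T$ small. For every $\varphi'$ with $\|\varphi'-\varphi\|_{H^s}\le\eta$, the map $\Phi_{\varphi'}$ is then a contraction of this ball with constant $\frac12$. In all cases $\Phi$ is a continuous polynomial in $(\varphi,u)$. The fixed point is therefore analytic in the data, by the implicit function theorem.

Finally, let $u,u'\in Y^s_T$ be two solutions with the same data. Choose $R$ such that $u-P_{\le R}u$ and $u'-P_{\le R}u'$ have norm at most $\eta$ in $Y^s_T$. The same expansion gives $\|u-u'\|_{Y^s_\tau}\le\frac12\|u-u'\|_{Y^s_\tau}$, where $\tau>0$ depends only on $R$ and the norms of $u$ and $u'$. So $u=u'$ on $[0,\tau]$, and on $[0,T]$ after finitely many steps. This proves Theorem \ref{LWP}.\qed

\section{Global well-posedness in the energy space}\label{sec4}

\subsection{Conservation laws}
\begin{lemma}\label{cons}
Let $k\in\{2,3,4\}$. The $H^1$ solutions given by Theorem \ref{LWP} conserve $\cM$ and $\cE$.
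\end{lemma}

\begin{proof}
It suffices to argue on the interval $[0,T]$ of the fixed point argument. Let $\Pi=P_{\le K}$, which has norm at most one on $Y^1_T$. For large $K$ the same argument gives, in the same ball, a solution of
\[
u^K=U(t)\Pi\varphi-\mu\Pi\cD(u^K).
\]
This is an ordinary differential equation in $\Pi L^2\subset H^1\cap L^\infty$, namely $\partial_tu^K=\partial_xG$ with $G=-\Delta u^K-\mu\Pi\big((u^K)^{k+1}\big)$. Consequently
\[
\frac d{dt}\cM(u^K)=2\int u^K\partial_xG=0,\qquad\frac d{dt}\cE(u^K)=\int G\,\partial_xG=0 .
\]
Subtracting the two integral equations, we find
\[
\|u-u^K\|_{Y^1_T}\le C\|(1-\Pi)\varphi\|_{H^1}+\|(1-\Pi)\cD(u)\|_{Y^1_T}+\tfrac12\|u-u^K\|_{Y^1_T}.
\]
Thus $u^K\to u$ in $C([0,T];H^1)$. Since $k+2\le6$, both $\cM$ and $\cE$ are continuous on $H^1$, and the lemma follows.
\end{proof}

\subsection{Proof of the GWP}
The equation is invariant under $(t,x)\mapsto(-t,-x)$, so we only consider $t\ge0$. In case (i), Lemma \ref{cons} gives $\|u(t)\|_{H^1}^2\le\cM(\varphi)+2\cE(\varphi)$. Since $1>s_2$, the local existence time depends only on this bound, and the solution is global.

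In case (ii), put $X(t)=\|u(t)\|_{H^1}^2$. Lemma \ref{cons} and the Sobolev embedding give
\[
X(t)\le C\|\varphi\|_{H^1}^2+CX(t)^{1+k/2}.
\]
If $\varepsilon_0$ is small, continuity implies $X(t)\le2C\|\varphi\|_{H^1}^2$ as long as the solution exists. We can then apply Theorem \ref{LWP} with $T=1$ repeatedly. This proves Theorem \ref{GWP}.\qed

\section{The quadratic equation in a circular cylinder}\label{sec5}
We prove Theorem \ref{ILL} by testing the second Picard iterate, as in \cite{MST}. On $\R\times\T$, a threshold of this kind was found by Cao-Labora \cite{CL} at $s=\frac34$. Here the threshold is pushed above the energy space by the whispering gallery modes, which were used for the Schr\"odinger equation in \cite{BGT03}.

Suppose that a $C^2$ data-to-solution map exists. We differentiate the integral equation twice at the origin and fix $t=\min(T,1)$. This gives
\begin{equation}\label{second}
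\|B\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{H^s},\qquad B=\int_0^tU(t-t')\,\partial_x\big(U(t')f\;U(t')g\big)\,dt' .
\end{equation}

Let $\rho_n$ be the first positive zero of the Bessel function $J_n$. In polar coordinates $(r,\vartheta)$, let $E_n=R_n(r)\cos n\vartheta$ be the normalized Dirichlet eigenfunction with eigenvalue $\rho_n^2$. Here $R_n$ is a positive multiple of $J_n(\rho_nr)$, so $R_n\ge0$ on $[0,1]$. By the classical Airy asymptotics of $J_n$ (see \cite[Chapter 11]{O}), we have $\rho_n/n\to1$ and
\[
n^{-1/3}R_n(1-n^{-2/3}z)\longrightarrow c\,\mathrm{Ai}(2^{1/3}z-a_1)
\]
locally uniformly in $z\ge0$, where $c>0$ and $-a_1$ is the first zero of $\mathrm{Ai}$. The limit is positive for $z>0$. Hence $R_n,R_{2n}\gtrsim n^{1/3}$ when $n^{-2/3}\le1-r\le2n^{-2/3}$, and
\[
\gamma_n:=\int_\Sigma E_n^2E_{2n}=\frac\pi2\int_0^1R_n^2R_{2n}\,r\,dr\gtrsim n^{1/3}.
\]

Define $\xi_n>0$ by $3\xi_n^2=\rho_{2n}^2-\rho_n^2$, so that $\xi_n\sim n$. Let $h=c_0n^{-1/2}$ with $c_0>0$ small. We take the real-valued data $f=a(x)E_n$ and $g=b(x)E_{2n}$, where
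\[
\widehat a=\mathbf 1_{\{||\xi|-\xi_n|\le2h\}},\qquad\widehat b=\mathbf 1_{\{|\xi|\le h\}} .
\]
Then $\|f\|_{H^s}\|g\|_{H^s}\sim n^{2s}h$. For $|\xi-\xi_n|\le h$, the Fourier transform of the $E_n$-component of $B$ has modulus comparable to
\[
\gamma_n|\xi|\,\Big|\int_0^t\!\!\int_{-h}^he^{-it'\Omega}\,d\zeta\,dt'\Big|,
\]
where
\[
\Omega=\xi^3-(\xi-\zeta)^3-\zeta^3+\zeta(\rho_n^2-\rho_{2n}^2)=3\zeta\big(\xi(\xi-\zeta)-\xi_n^2\big)=O(nh^2)=O(c_0^2).
\]
For small $c_0$, the double integral is at least $th$ in modulus. So $\|B\|_{H^s}\gtrsim n^{s+4/3}h^{3/2}$, and \eqref{second} implies that $n^{4/3-s}h^{1/2}\sim n^{13/12-s}$ stays bounded as $n\to\infty$. This is false for $s<\frac{13}{12}$.\qed

\end{document}
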